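\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact weight-topology correlations and Poisson-Dirichlet hubs in weighted fitness networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In many scale-free networks the strength of a node grows faster than its connectivity. Bianconi's weighted fitness network explains this by a preferential strengthening of the links, but its analysis has remained at the mean-field level. We solve it rigorously for general bounded fitness distributions, including condensed phases, and obtain the exponents of the average strength and of the average disparity. When the fittest nodes can carry the fittest links, the strength exponent is $\theta=\max[1,(\gamma-1)/(\delta-1)]$, where $\gamma$ and $\delta$ are the exponents of the degree and weight distributions. This corrects the mean-field prediction. If moreover $\theta>1$ and the link fitness is continuously distributed, the weights around a hub follow a universal Poisson-Dirichlet law and the average disparity tends to $1-1/\theta$. The same law holds at single nodes, with a local exponent.
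\end{abstract}
\maketitle

The wiring of a complex system is only part of its description. Growth and preferential attachment account for scale-free connectivities \cite{BA}, but the links of transportation and collaboration networks also carry very unequal weights $w_{i,j}$ \cite{Yook,Barrat}. Two observables relate these weights to the topology. One is the strength $s_i=\sum_j w_{i,j}$. The other is the disparity $Y_i=\sum_j(w_{i,j}/s_i)^2$ \cite{Almaas}, which ranges from $1/k_i$ for equal weights to $1$ for a single dominant link. For their averages over the nodes of connectivity $k$ we write
\begin{equation}
s(k)=k^{\theta+o(1)},\qquad Y(k)=k^{-\lambda+o(1)}.
\end{equation}
As in Ref.~\cite{Bianconi}, class I means $\theta=1$ and class II means $\theta>1$. Coauthorship is the standard example of the first class and air traffic of the second.

Bianconi \cite{Bianconi} found in mean field that one dynamics produces both classes, according to the ratio between the rates at which links are strengthened and created. For class II that analysis gives $\theta$ in special cases and the estimate $Y(k)=O(1)$. The mechanism was later extended to simplicial complexes \cite{Courtney}. Rigorous results exist for the unweighted fitness network \cite{fitness,Borgs,DO} and for the largest families of reinforced growth processes \cite{DMM,MMS}. We know of none for the joint law of weights and connectivity in this model.

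In this paper we determine that law. We first use it to obtain $s(k)$ in closed form for the network without fitness. We then find $\theta$ and $\lambda$ for general fitness distributions, and show that two of the three values of $\theta$ proposed for fitness networks in Ref.~\cite{Bianconi} must be replaced. Finally we find the whole distribution of the weights around a hub and around a single node. The basic idea is that, in logarithmic time, the connectivity of a node and the weights of its links become Yule (linear birth) processes, which can be conditioned on the final connectivity exactly.

{\it The weighted fitness network -} Each node has an independent fitness $\eta\in(0,1]$ with law $\rho$, whose support $S$ contains $1$. We start from two nodes joined by $m$ links. At each time $t>2$, {\it i)} a new node sends $m$ links to older nodes, chosen with probability proportional to $\eta_jk_j$; {\it ii)} $m'$ links, chosen with probability proportional to $\xi w$, gain one unit of weight. The probabilities are updated after each choice, and parallel links are kept distinct. A new link has weight $w=1$ and a fitness $\xi>0$ drawn independently from a symmetric kernel $p(d\xi|\eta_i,\eta_j)$. We put $r=m'/m$ and observe the network just after the arrival of node $N$.

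We assume that $\xi$ is bounded and that the kernel is weakly continuous on $S\times S$. We also assume that the upper edge $\xi_M(\eta)$ of the support of $p_\eta=\int\rho(d\eta')p(\cdot|\eta,\eta')$ is continuous on $S$, and we call $\xi_M$ its maximum. No link of a node of fitness $\eta$ is fitter than $\xi_M(\eta)$. Below, $K$ denotes a constant and $\epsilon$ a small positive number.

{\it The self-consistent equations -} Define
\begin{align}
C&=\min\Big\{D\ge1:\int\frac{\eta\,\rho(d\eta)}{D-\eta}\le1\Big\},\label{C}\\
C'&=\min\Big\{D\ge\xi_M:\int\frac{\xi\,\nu(d\xi)}{D-\xi}\le r\Big\},\label{Cp}
\end{align}
so that $1\le C\le2$. Here $\nu=\int\rho(d\eta)\tilde p_\eta$ and $\tilde p_\eta=\int\pi(d\eta')p(\cdot|\eta,\eta')$, where $\pi$ is the measure $\eta\rho(d\eta)/(C-\eta)$ completed to a probability by an atom at $1$. By continuity $\tilde p_\eta$ has the same support as $p_\eta$, and $\nu$ has upper edge $\xi_M$. A strict inequality at the minimum signals condensation of the connectivities in (\ref{C}) and of the weights in (\ref{Cp}). In every phase, almost surely,
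\begin{equation}
\frac{1}{mt}\sum_{\rm nodes}\eta k\to C,\qquad \frac{1}{m't}\sum_{\rm links}\xi w\to C',\label{lln}
\end{equation}
and the conditional law of the fitness of the target of a new link tends to $\pi$.

Both limits follow from one statement on urns. We adapt the method of Dereich and Ortgiese \cite{DO}, since the link fitnesses are not independent. At each step add items of total size $m$, with prescribed fitnesses $f\in(0,f_M]$ whose size-weighted empirical law tends to a law $\chi$ with upper edge $f_M$. Then draw $\ell$ items in turn, with probability proportional to fitness times size, and enlarge each by one. Let $M_t(df)$ be the total size with fitness in $df$, and put $Z_t=\int f\,dM_t$,
\[
I(D)=\frac m\ell\int\frac{f\chi(df)}{D-f},
\]
and $D_*=\min\{D\ge f_M:I(D)\le1\}$. We claim that almost surely $Z_t/(\ell t)\to D_*$, and that $M_t/t$ tends to $mD_*\chi(df)/(D_*-f)$ plus an atom of mass $\ell[1-I(D_*)]$ at $f_M$.

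Let $D=\limsup Z_t/(\ell t)\in(0,\infty)$, and take a bin $B=(x,x']$ whose ends are not atoms of $\chi$. The draws of step $t$ raise $M_t(B)$ on average by at least $[x/D-o(1)]M_t(B)/t$, and the martingale of the fluctuations is $o(t)$. Thus $L=\liminf M_t(B)/t$ satisfies $L\ge m\chi(B)+xL/D$. As $L$ is finite, $D\ge f_M$. Refining the bins, every limit point of $M_t/t$ equals $mD\chi(df)/(D-f)$ plus a nonnegative remainder. The total mass is $m+\ell$, so the remainder has mass $\ell[1-I(D)]$ and $D\ge D_*$. Taking first moments along a sequence attaining $D$ gives $D\le DI(D)+f_M[1-I(D)]$. Hence $I(D)=1$ or $D=f_M$, and in both cases $D=D_*$. If $I(D_*)=1$ the remainder vanishes and the claim follows. This always happens when $\chi$ has an atom at $f_M$.

Otherwise $D_*=f_M$, and we compare with the urn with fitnesses $\min(f,f_M-\epsilon)$, which has such an atom. Suppose that no item with $f<f_M-\epsilon$ is larger in the original urn than in the truncated one. The total sizes agree, so $Z_t$ is at least its truncated counterpart. Such an item, if its two sizes are equal, is then no more likely to be drawn in the original urn, and the draws can be coupled so as to preserve the ordering. Therefore $\liminf Z_t/(\ell t)\ge f_M-\epsilon$. It follows that $Z_t/(\ell t)\to f_M$, which forces the remainder onto $f_M$ and proves the claim.

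With $\ell=m$ the claim gives the first limit in (\ref{lln}) and the law $\pi$. The martingale law of large numbers then shows that the empirical law of the link fitness tends to $\nu$. The weights do not affect the topology or the fitnesses, so we may condition on these and apply the claim with $\ell=m'$. This gives the second limit.

{\it The weights of a node of given connectivity -} Put $c=C/\eta$. As $N\to\infty$, the fraction of nodes of connectivity $k\ge m$ tends in probability to $P(k)=\int\rho(d\eta)P(k|\eta)$, where
\begin{equation}
P(k|\eta)=\frac{c\,\Gamma(m+c)\Gamma(k)}{\Gamma(m)\Gamma(k+c+1)}.\label{Pk}
\end{equation}
The empirical law of the weights around these nodes tends in probability to the following law. Draw $\eta$ from $\rho(d\eta)P(k|\eta)/P(k)$. Let $V_0$ be a Gamma variable of shape $m+c$, let $V_0<V_1<\dots$ have independent unit exponential increments, and put $u_j=V_j/V_{k-m+1}$. The first $m$ links have $u=u_0$ and independent fitnesses of law $\tilde p_\eta$. The others have $u=u_1,\dots,u_{k-m}$ and independent fitnesses of law $p_\eta$. Given all this, the weights are independent and geometric on $\{1,2,\dots\}$, with
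\begin{equation}
\langle w\rangle=u^{-\phi},\qquad \phi=c\,\xi/C'.\label{limit}
\end{equation}

To prove this, pick a node $i$ uniformly. Its logarithmic age $T=\ln(N/i)$ is asymptotically a unit exponential. Discard the case $i<\epsilon N$, and stop following the node when its strength exceeds a large constant. By (\ref{lln}), uniformly for $\epsilon N\le t\le N$, the node gains a link with probability $[1+o(1)]k_i/(ct)$, and each of its links is strengthened with probability $[1+o(1)]\xi w/(C't)$. Two such events in one step have probability $O(t^{-2})$. These errors add up to $o(1)$. In the time $\ln t$, the connectivity therefore converges to a Yule process of rate $1/c$ started from $m$, and each weight to a Yule process of rate $\xi/C'$ started from $1$. The limit does not explode, so the cutoffs can be removed. The first $m$ neighbors have fitness law $\pi$ and the later ones have law $\rho$. Two nodes picked independently are adjacent with probability $o(1)$, and the same argument gives independent copies for them. Empirical averages thus have vanishing variance.

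Now assign to a link of logarithmic age $a$ the variable $u=e^{-a/c}$. Its weight is geometric with mean (\ref{limit}). Multiply the density $cu_0^{c-1}$ of $u_0=e^{-T/c}$ by the density of the jumps of the connectivity. The result is $c\,u_0^{m+c-1}\Gamma(k)/\Gamma(m)$ on $0<u_0<\dots<u_{k-m}<1$. Its integral is (\ref{Pk}). The spacings of the $u_j$ have the Dirichlet law with parameters $(m+c,1,\dots,1)$, which is the stated representation.

The disparity is bounded, so its empirical average converges to the mean $Y(k)$ of the limit law. For the strength we need the condition
\begin{equation}
\xi_M(0)<C'\quad\mbox{if}\quad 0\in S,\label{cond}
\end{equation}
which we assume whenever $s(k)$ or $\lambda$ is discussed. It can fail only if $C'=\xi_M$ and the fittest links occur at nodes of vanishing fitness. Under (\ref{cond}) the empirical average of the strength converges in probability to the mean $s(k)$ of the limit law, even when the weights condense.

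Indeed, work on the event that after a time $t_0$ the two sums in (\ref{lln}) are respectively below $5mt/2$ and above $m'C't/(1+\epsilon)$. Its probability tends to one with $t_0$. Each new link multiplies $2^{-k_i}$ on average by at most $1-\eta_i/(5mt)$. So, given $\eta_i$, the probability that $k_i(N)\le k$ is at most $K(i/N)^{\eta_i/5}$. For $q>1$, each strengthening multiplies $\Gamma(w+q)/\Gamma(w)\ge w^q$ on average by $1+q\xi/\sum\xi w$. So, given the topology and the fitnesses, a link of node $i$ has $\langle w^q\rangle\le K(N/i)^{q(1+\epsilon)\xi_M(\eta_i)/C'}$. By (\ref{cond}), the maximum over $S$ of $q(1+\epsilon)\xi_M(\eta)/C'-\eta/5$ is below $1$ when $q-1$ and $\epsilon$ are small. The sum of $s_i^q$ over the nodes of connectivity $k$ then has mean $O(N)$, which gives uniform integrability.

{\it The network without fitness -} Suppose that all the links of a node have the same exponent $\phi<m+c$. The variable $u_j$ has the Beta law with parameters $(m+c+j,k-m+1-j)$, and the sum of the moments $\langle u_j^{-\phi}\rangle$ telescopes. The mean strength is therefore
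\begin{align}
h_k(c,\phi)&=mR+\frac{(m+c-\phi)R-k-c}{\phi-1},\label{h}\\
R=\langle u_0^{-\phi}\rangle&=\frac{\Gamma(m+c-\phi)\Gamma(k+c+1)}{\Gamma(m+c)\Gamma(k+c+1-\phi)},\nonumber
\end{align}
extended by continuity at $\phi=1$. If $\eta=\xi=1$, then $c=2$ and $\phi=2m'/(m+m')$, and $s(k)=h_k(2,\phi)$ for every $k$. For large $k$ this is asymptotic to $k/(1-\phi)$ if $m'<m$, to $k\ln k$ if $m'=m$, and to
\[
\frac{[2+(m-1)\phi]\,\Gamma(m+2-\phi)}{(\phi-1)\,\Gamma(m+2)}\,k^\phi
\]
if $m'>m$. The three regimes of Ref.~\cite{Bianconi} are thus confirmed, with their amplitudes.

{\it The exponents of the fitness network -} For $\eta\in S\setminus\{0\}$ define a local exponent and a cost,
\begin{equation}
\theta(\eta)=\frac{C\xi_M(\eta)}{C'\eta},\qquad\Delta(\eta)=\frac C\eta-C .
\end{equation}
Then, with $x_+=\max(x,0)$,
\begin{align}
\theta&=\max\Big\{1,\ \sup_\eta\,[\theta(\eta)-\Delta(\eta)]\Big\},\label{theta}\\
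\lambda&=\min\Big\{1,\ \inf_\eta\,[\Delta(\eta)+2(1-\theta(\eta))_+]\Big\}.\label{lambda}
\end{align}
If the supremum in (\ref{theta}) is smaller than $1$, the scaling is exactly linear: $s(k)/k\to\int p_1(d\xi)/(1-C\xi/C')$.

The proof rests on the identity
\begin{equation}
P(k|\eta)R=\frac{c}{m+d}\prod_{j=m}^{k-1}\frac{j}{j+d+1},\quad d=c-\phi.\label{prod}
\end{equation}
At $\phi=0$ it gives $P(k|\eta)\le Kk^{-1-\min(c,3)}$ for all $\eta$, and shows that $P(k|\eta)$ is of order $k^{-1-c}$ locally uniformly. Hence $P(k)=k^{-\gamma+o(1)}$ with $\gamma=1+C$. Among the nodes of connectivity $k$ the fitness tends to $1$ in probability, and any neighborhood of $\eta$ contains a fraction at least $k^{-\Delta(\eta)-\epsilon}$ of them for large $k$.

If $\phi\ge1+\epsilon$ and $d\ge-1+\epsilon$, Eq.~(\ref{h}) gives $h_k\le(m+1)(m+d)R/\epsilon$. Separating the factor $j=m$ in (\ref{prod}), we get $P(k|\eta)h_k\le Kc\,(2+d)^{-1}k^{-1-\min(d,3)}$. Therefore
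\begin{equation}
\frac{P(k|\eta)}{P(k)}\,h_k(c,\phi)\le k^{\max[\phi-\Delta(\eta),-1]+o(1)},\label{bound}
\end{equation}
uniformly over any set on which $c/(2+d)$ is bounded.

For the strength we raise all link exponents to $\phi=\max[\theta(\eta),1+\epsilon]$. Since $c-\theta(\eta)=c[1-\xi_M(\eta)/C']$, condition (\ref{cond}) keeps $c/(2+d)$ bounded. Integrating (\ref{bound}) over $\rho$ gives the upper bound in (\ref{theta}).

For the disparity we use $Y\le1$ when $\theta(\eta)\ge1$. When $\theta(\eta)<1$ we take $q=2-\epsilon$ and use $s\ge k$ to write $Y\le k^{-q}\sum w^q$. A geometric variable has $\langle w^q\rangle\le2\langle w\rangle^q$. So (\ref{bound}) applies with $\phi=\max[q\theta(\eta),1+\epsilon]$, and letting $\epsilon\to0$ bounds $Y(k)$ from above as in (\ref{lambda}).

For the lower bounds, note first that $s\ge k$ and $Y\ge1/k$. Next consider nodes with fitness close to a given $\eta$. With probability bounded away from zero, $V_0\le1$, $V_{k-m+1}\ge k/2$, and the first link has $\phi\ge\theta(\eta)-\epsilon$ and at least half its mean weight. That weight is then at least $k^{\theta(\eta)-2\epsilon}$. By (\ref{h}) and Markov's inequality, $s\le k^{\max[1,\theta(\eta)]+2\epsilon}$ with probability tending to one. On both events $Y\ge k^{-2(1-\theta(\eta))_+-8\epsilon}$. Multiplying by the fraction $k^{-\Delta(\eta)-\epsilon}$ completes the proof of (\ref{theta}) and (\ref{lambda}).

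Finally, let the supremum in (\ref{theta}) be below $1$. By (\ref{bound}), fitnesses bounded away from $1$ contribute $o(k)$ to $s(k)$. Near $\eta=1$ all $\phi$ stay below $1$ by a fixed margin, so $R=o(k)$, and (\ref{h}) gives the stated limit.

{\it The hubs of class II networks -} For $0<\mu<1$, take a Poisson process with a mean number of points above $z$ proportional to $z^{-\mu}$. Rank the points and divide them by their sum. The result has the Poisson-Dirichlet law ${\rm PD}(\mu,0)$ \cite{PY}. The sum of its squares has mean $1-\mu$ and variance $\mu(1-\mu)/3$ \cite{Derrida}.

Put $\theta_h=\theta(1)$. Suppose that $\theta_h>1$ and that $p_1$ has no atom at its upper edge; no other regularity of the edge is needed. Then for nodes of connectivity $k\to\infty$ we have $\ln s/\ln k\to\theta_h$ in probability, and the ranked fractions $w/s$ converge in law, in $\ell^1$, to ${\rm PD}(1/\theta_h,0)$. In particular
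\begin{equation}
Y(k)\to1-\frac1{\theta_h},\qquad{\rm Var}\,Y\to\frac{\theta_h-1}{3\theta_h^2},\label{Y}
\end{equation}
so the disparity of a hub is not self-averaging.

The closest earlier result concerns mutant clones in an exponentially growing tumor. For a fitness density that is continuous and positive at its edge, Durrett {\it et al.} obtained a power-law Poisson limit of the clone sizes, and they computed its Simpson index \cite{Durrett}; see also Ref.~\cite{Durrett2}. We use their Poisson point of view.

It suffices to condition on an arbitrary sequence of fitnesses $\eta\to1$. Let $\mu_k$ be the law of $\phi$ for the later links. It converges weakly to a law with upper edge $\theta_h$ and no atom there, and its own upper edge tends to $\theta_h$. Since $\theta_h>1$ forces $C>1$, we have $\pi\le\rho/(C-1)$. The law of $\phi$ for the first $m$ links is thus at most $\mu_k/(C-1)$.

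A geometric variable can be coupled to a unit exponential $E$ so that $|w-E\langle w\rangle|\le1+E$. Also $V_{k-m+1}/k\to1$. Up to uniform factors $1+o(1)$ and a total error of order $k$, the weights are therefore $X=E\,(k/V)^\phi$. We regard $V_1,V_2,\dots$ as the points beyond $V_0$ of a unit Poisson process on $(0,\infty)$. Fix $1<\theta'<\theta_h$ and make three changes.

First, remove the first $m$ links and add the points in $(0,V_0)$. This involves a tight number of terms. As there is no atom at the edge, they all have $\phi<\theta_h-\epsilon$ with probability close to one for small $\epsilon$. Second, remove the terms with $\phi\le\theta'$. Their total is of order at most $k^{\theta'}$, because $\sum_jE_jV_j^{-\theta'}$ converges. Third, add the points beyond $V_{k-m}$ with $\phi>\theta'$, whose total is of order at most $k$. All these changes are negligible in probability on any scale $k^{\theta_h+o(1)}$.

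What remains is exactly a Poisson process. Its mean number of points above $y$ is
\begin{equation}
\Lambda_k(y)=k\int_{\phi>\theta'}\Gamma(1+1/\phi)\,y^{-1/\phi}\mu_k(d\phi).\label{Lambda}
\end{equation}
Define $y_k$ by $\Lambda_k(y_k)=1$. The mass of $\mu_k$ above $\theta_h-\epsilon$ stays bounded away from zero, so $y_k=k^{\theta_h+o(1)}$. At $y=y_k$ the right side of (\ref{Lambda}) defines a probability law for $\phi$. This law gives mass at most $ky_k^{-1/(\theta_h-\epsilon)}\to0$ to $\phi\le\theta_h-\epsilon$, so it concentrates at $\theta_h$. Hence $\Lambda_k(zy_k)\to z^{-1/\theta_h}$ for all $z>0$. The points $X/y_k$ below $\epsilon$ have mean sum at most $\epsilon^{1-1/\theta'}/(\theta'-1)$, uniformly in $k$. The ranked points therefore converge in $\ell^1$, and dividing by their sum proves the result.

{\it The weights of a single node -} The same law appears for a fixed node $i$ as the network grows, in every phase and without condition (\ref{cond}). Condition on $\eta_i=\eta$ and put $\Theta=\theta(\eta)$ and $\xi_*=\xi_M(\eta)$. Suppose that $\Theta>1$ and that $H(x)=p_\eta(\xi\ge\xi_*-x)$ is regularly varying at $0$ with index $\kappa>0$. Then, as $N\to\infty$, $\ln s_i/\ln k_i\to\Theta$ in probability, the ranked fractions $w_{i,j}/s_i$ converge in law to ${\rm PD}(1/\Theta,0)$, and
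\begin{equation}
\langle Y_i\rangle\to1-\frac{C'\eta}{C\xi_M(\eta)}.\label{local}
\end{equation}

We use the embedding of Athreya and Karlin \cite{AK}. Give each link an independent unit-rate Yule process, run at speed $\xi$ from its creation, and add a node after every $m'$ jumps. This reproduces the model. Let $\sigma_t$ be the clock time at which node $t$ arrives. By (\ref{lln}) the waiting times have rates asymptotic to $m'C't$ and summable conditional variances. Up to a convergent term, $\sigma_t$ thus equals $\sum_{n\le t}[1+o(1)]/(C'n)$, and $e^{\sigma_t}$ is almost surely regularly varying with index $1/C'$. The same embedding of the topology shows that $k_i(t)$ is regularly varying with index $\eta/C$. If the $j$-th link of node $i$ arrives at time $t_j$, then $g(j)=\exp(\xi_*\sigma_{t_j})$ is regularly varying with index $\Theta$ \cite{BGT}.

Let $W_j$ be the Yule process of that link, and put $\zeta_j=\xi_*-\xi_j$ and $x_j=\xi_j(\sigma_N-\sigma_{t_j})$. Take $J=\lceil1/H(1/\ln N)\rceil=(\ln N)^{\kappa+o(1)}$ and $y=e^{\xi_*\sigma_N}/g(J)$. Then
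\begin{equation}
\frac{w_j}{y}=\big[e^{-x_j}W_j(x_j)\big]\,\frac{g(J)}{g(j)}\,e^{-\zeta_j(\sigma_N-\sigma_{t_j})}.\label{wj}
\end{equation}
The clock depends on the links, but we only use its almost sure asymptotics.

Consider first the window $J/A\le j\le AJ$, $\zeta_j\ln N\le A'$. For $j>m$ each $\xi_j$ has law $p_\eta$, and dependence arises only through parallel links. Since $\Theta>1$ implies $\eta<C$, we have $k_i(t)/t\to0$, so only a fraction $o(1)$ of the links repeat a neighbor. Whether a link does so is independent of its fitness. Resampling the fitnesses of these links makes the $\xi_j$ independent and, with probability tending to one, does not affect the window. The points $(j/J,\zeta_j\ln N)$ then converge to a Poisson process $(v,x)$ with intensity $dv\,d(x^\kappa)$. In the window $g(J)/g(j)\sim(J/j)^\Theta$ and $\sigma_N-\sigma_{t_j}\sim\ln N/C'$, so (\ref{wj}) converges to $Ev^{-\Theta}e^{-x/C'}$ with $E$ a unit exponential. Without the cutoffs $A$ and $A'$, the mean number of these points above $z$ is a finite constant times $z^{-1/\Theta}$.

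It remains to bound the other links. Choose $\epsilon<\Theta-1$. Potter's bounds \cite{BGT} give
\[
g(J)/g(j)\le K\max[(J/j)^{\Theta+\epsilon},(J/j)^{\Theta-\epsilon}],
\]
where $K$ is now random and almost surely finite. The bracket in (\ref{wj}) is at most $\sup_xe^{-x}W_j(x)$, which has finite mean and is independent of $\zeta_j$. For $t_j\le\sqrt N$ the last factor is eventually at most $N^{-\zeta_j/(3C')}$. Karamata's theorem \cite{BGT} gives $\langle N^{-a\zeta_j}\rangle=O(1/J)$ for $a>0$ and $j>m$.

We take moments of these upper bounds, leaving out the factor $K$. The sum over $j>AJ$ has mean $O(A^{1-\Theta+\epsilon})$. The sum over $J/A\le j\le AJ$ with $\zeta_j\ln N>A'$ has a mean that vanishes as $A'\to\infty$. For the sum over $m<j<J/A$, the moment of order $1/(2\Theta+2\epsilon)<1$ is subadditive and is $O(A^{-1/2})$. The links with $t_j>\sqrt N$ have $j>N^{\eta/(3C)}$, and their sum vanishes by Potter's bound alone. The first $m$ links are negligible because their $\zeta_j$ are fixed and positive. Letting $N$, $A'$ and $A$ diverge in this order gives the Poisson-Dirichlet limit. It also shows that $s_i$ is of order $y=N^{\xi_*/C'+o(1)}$, while $k_i=N^{\eta/C+o(1)}$. This completes the proof.

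{\it The phase diagram -} Suppose first that $\xi_M(1)=\xi_M$, as for uncorrelated fitnesses and for $\xi=\eta_i+\eta_j$ or $\xi=\eta_i\eta_j$. Every link is among the first $m$ links of its younger end. Its weight is therefore that of a Yule process of rate $\xi/C'$ at a unit exponential time, with $\xi$ drawn from $\nu$. This gives $P(w)=w^{-\delta+o(1)}$ with $\delta=1+C'/\xi_M$. The function $\theta(\eta)-\Delta(\eta)=C-c[1-\xi_M(\eta)/C']$ is largest at $\eta=1$, so
\begin{equation}
\theta=\max\Big(1,\frac{\gamma-1}{\delta-1}\Big).\label{scaling}
\end{equation}
The network is in class II exactly when $\delta<\gamma$. If there is no atom at the edge of $p_1$, Eq.~(\ref{Y}) then becomes
\begin{equation}
\lim_{k\to\infty}Y(k)=1-\frac1\theta=\frac{\gamma-\delta}{\gamma-1}.\label{relation}
\end{equation}
If $C=1$, in particular if the connectivities condense, class II never occurs. If $C>1$, it sets in above $r_0=\int\xi\,\nu(d\xi)/(C\xi_M-\xi)$. The exponent increases up to the weight condensation point $r_c=\int\xi\,\nu(d\xi)/(\xi_M-\xi)$, which may be infinite, and stays at $\gamma-1$ beyond it.

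For uniform $\rho$ we can compare with Ref.~\cite{Bianconi}. The thresholds agree, and so does $\theta$ in the multiplicative case. In our notation, however, that work gives $\theta=1+\gamma-\delta$ for uniform uncorrelated fitnesses and $\theta=1+2(\gamma-\delta)$ for the additive case. Both differ from (\ref{scaling}) throughout $r_0<r<r_c$. In the additive case $C\simeq1.255$ and $r_c\simeq3.28$ \cite{Bianconi}. As $r\to r_c$ the mean-field formula tends to $1.51$, which would make $\sum_kP(k)s(k)$ diverge, although this sum is at most $2(m+m')$. The correct value is $\theta\simeq1.255$ for all $r\ge r_c$, with $Y(k)\to0.20$.

In class I, Eq.~(\ref{lambda}) gives $\lambda=\min(1,2-2\theta_h)$ in the additive and multiplicative cases, where the infimum is at $\eta=1$. For uniform uncorrelated fitnesses it is either at $\eta=1$ or at $\eta=\theta_h$, and
\begin{equation}
\lambda=\min(1,\,2-2\theta_h,\,\delta-\gamma).
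\end{equation}
There is thus a further transition at $\delta=3$. For $\gamma<\delta<3$ the average disparity comes from rare nodes of lower fitness, with $\theta(\eta)\simeq1$, and not from typical hubs. All three examples have $\kappa=1$, so (\ref{local}) applies to each of their nodes with $\theta(\eta)>1$.

If $\xi_M(1)<\xi_M$, a regime outside the two usual pictures can appear. Let $\eta$ take the values $1/2$ and $1$. Let $\xi=1$ between two nodes of fitness $1/2$, and $\xi=1/2$ otherwise. Then $C>1$, and $C'$ decreases to $1$ as $r\to\infty$. By (\ref{theta}), $\theta=2C/C'-C>1$ for large $r$. Yet $\theta_h=C/(2C')<1$, so typical hubs have strength of order $k$, and $\lambda>0$ by (\ref{lambda}). A superlinear $s(k)$ therefore does not by itself show that typical hubs have heavy links.

In conclusion, we have obtained the exact weight-topology correlations of the weighted fitness network. Equations (\ref{theta}) and (\ref{lambda}) give the exponents of the strength and of the disparity, and they correct and extend the mean-field values. The weights of superlinear hubs follow a Poisson-Dirichlet law fixed by a single exponent, and Eq.~(\ref{relation}) ties three measurable properties of a network together with no free parameter. Our results at given connectivity take $N\to\infty$ before $k\to\infty$. We have not treated unbounded fitness or the inner structure of the weight condensate.

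\begin{thebibliography}{99}
\bibitem{Durrett2} R. Durrett, Ann. Appl. Probab. 23, 230 (2013), where the identification of the clone frequencies with the Poisson-Dirichlet law is credited to J. Schweinsberg.
\end{thebibliography}

\end{document}
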